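\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
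\newcommand{\Lh}{\widehat{L}}

\begin{document}

\title{$p$-parts of real class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E45; Secondary 20D10, 20D06}
\keywords{Real conjugacy classes; $p$-parts; Fermat primes; quasi-simple groups}

\begin{abstract}
We determine the primes $p$ for which a finite group whose non-central real class sizes share one $p$-part must be $p$-solvable. They are $2$ and the Fermat primes greater than $3$. For $p=2$, where the result is due to Tong-Viet, we obtain solvability and $2$-length one from a single inequality between class sizes of real elements of prime power order. We also show that in a group with two real class sizes the real elements generate a nilpotent subgroup.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. An element of a group $G$ is called \emph{real} when it is conjugate to its inverse. The \emph{real class sizes} of $G$ are the numbers $|x^G|$ with $x$ real, and the \emph{non-central} ones are those greater than $1$. We write $n_p$ for the largest power of a prime $p$ that divides $n$.

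Casolo, Dolfi and Jabara \cite{CDJ} showed that a group is solvable and $p$-nilpotent if all of its non-central class sizes have the same nontrivial $p$-part. Tong-Viet \cite{TV18} found a real version for $p=2$: if the non-central real class sizes of $G$ have the same $2$-part, then $G$ is solvable of $2$-length one. He observed that this fails for $p=13$ and for all $p\equiv3\pmod 4$, and reported that he could find no counterexample for $p=5$. Our first result settles the matter for every prime.

\begin{thmA}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item Every group whose non-central real class sizes have the same $p$-part is $p$-solvable.
\item Either $p=2$, or $p$ is a Fermat prime greater than $3$.
\end{enumerate}
\end{thmA}

In particular, (1) is true for $p=5$. One cannot ask for solvability when $p$ is odd, since every $p'$-group satisfies the hypothesis. Theorem A comes from a restriction on composition factors that holds for all primes.

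\begin{thmB}
Let $p$ be a prime, and suppose that the non-central real class sizes of $G$ have the same $p$-part. If a non-abelian composition factor $S$ of $G$ contains a real element of order $p$, then $p=3$ and $S$ is $\PSL_2(7)$, $\PSL_3(3)$ or $\PSU_3(3)$.
\end{thmB}

The simple groups without real elements of order $p$ were listed by Dolfi, Malle and Navarro \cite{DMN}. For odd $p$, the closest earlier result is that of Guralnick, Navarro and Tiep \cite{GNT}, who treated the case in which the common $p$-part is $1$ (see Theorem \ref{th:GNT}). We use their theorem in the last step of our proof. We have not decided whether the three groups named in Theorem B really occur when $p=3$; the first of them is also excluded in \cite{GNT}. This does not affect Theorem A.

Most of the argument needs far less than equality of $p$-parts. We use two sets of real elements:
\begin{itemize}
\item $\XX_p(G)$ consists of the nontrivial real elements whose order is a power of an odd prime other than $p$;
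\item $\VV_p(G)$ consists of the non-central real elements of order $p$ if $p$ is odd, and of order $2$ or $4$ if $p=2$.
\end{itemize}
We call $G$ an \emph{$\HH_p$-group} if
\[
|x^G|_p\le |v^G|_p\qquad\text{for all $x\in\XX_p(G)$ and all $v\in\VV_p(G)$.}
\]
For $p$ odd and $S$ simple, we call the pair $(p,S)$ \emph{exceptional} in the following cases:
\begin{itemize}
\item[(E1)] $S\cong\PSL_2(q)$, where $q\ge7$ is a Mersenne prime and $p\mid q-1$;
\item[(E2)] $p=5$ and $S\cong\mathrm{M}_{23}$;
\item[(E3)] $p=3$ and $S\cong\PSL_3(3)$ or $\PSU_3(3)$.
\end{itemize}
The pairs (E1) and (E2) also arise in \cite[Theorem 4.1]{GNT}.

\begin{thmC}
\leavevmode
\begin{enumerate}
\item Every $\HH_2$-group is solvable and has $2$-length at most one.
\item Let $p$ be odd. A non-abelian simple group $S$ is a composition factor of some $\HH_p$-group if and only if $S$ has no real element of order $p$ or $(p,S)$ is exceptional.
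\end{enumerate}
\end{thmC}

Part (1) contains Theorems A, B and C of \cite{TV18}, and it is sharp in several ways. In $\SL_2(5)$ the elements of order $3$, $5$ and $4$ have class sizes $20$, $12$ and $30$, and there is no non-central involution. So the inequality cannot be relaxed by a factor of $2$, and the elements of order $4$ cannot be omitted. Nor can $x$ be restricted to have prime order. To see this, take the fiber product over $\mathrm{S}_3$ of the binary octahedral group and the dihedral group of order $18$. It has $2$-length two, its elements of order $3$ have class size $2$, and its non-central $2$-elements have even class size.

It\^o \cite{Ito} proved that a group with two class sizes is nilpotent. A group with two real class sizes is solvable by \cite{TV18}, as Navarro, Sanus and Tiep had conjectured, but $\mathrm{A}_4$ shows that it need not be nilpotent. Nilpotency is recovered by passing to the subgroup that the real elements generate.

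\begin{thmD}
Suppose that the non-central real elements of prime power order in $G$ all have the same class size. Then every real element of $G$ lies in the Fitting subgroup $\Fit(G)$, and $\OO^{2'}(G)$ has a nilpotent normal $2$-complement.
\end{thmD}

Our strategy is as follows. Let $x$ be a real $p'$-element and let $D$ be a Sylow $p$-subgroup of $\CC_G(x)$. A real $p$-element in $\CC_G(D)\setminus D$ has a class size with smaller $p$-part than that of $x$. We produce such an element whenever $x$ acts nontrivially on $\OO_p(G)$ and, for odd $p$ and $\OO_{p'}(G)=1$, whenever $x$ moves a component. For $p=2$, the idea of applying a theorem of Isaacs and Navarro \cite{IN} inside $\CC_G(D)$ is taken from \cite[Section 3]{TV18}. What remains is a question about one quasi-simple group, which we answer using the classification of finite simple groups.

Section \ref{sec2} contains the comparison of class sizes just described. Theorems C and D are proved in Section \ref{sec3}, and Theorems A and B in Section \ref{sec4}. The quasi-simple groups are treated in Section \ref{sec5}.

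\section{$p$-parts of non-central real class sizes}\label{sec2}

Powers of real elements are real, and every real element is inverted by a $2$-element. A nontrivial real element of odd order is never central. We use these facts without comment, together with the basic properties of components and of the generalized Fitting subgroup $\Fit^*(G)$, such as $\CC_G(\Fit^*(G))\le\Fit^*(G)$; see \cite[Section 31]{Asch}.

\begin{lem}\label{lem:lift}
Let $N\unlhd G$ and let $r$ be a prime.
\begin{enumerate}
\item Suppose that $r$ or $|N|$ is odd. Then every real $r$-element of $G/N$ is the image of a real $r$-element of $G$.
\item If $G$ has no real element of odd prime order, then $G$ has a normal Sylow $2$-subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is a form of \cite[Lemma 2.2]{GNT}; see \cite[Lemma 2.6]{TV13} for odd $r$ and \cite[Lemma 2.6]{TV18} for $r=2$. Part (2) is \cite[Proposition 6.4]{DNT}.
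\end{proof}

\begin{lem}\label{lem:quot}
Let $N$ be a normal $p'$-subgroup of $G$ and let $\overline G=G/N$. Every $\overline v\in\VV_p(\overline G)$ is the image of some $v\in\VV_p(G)$ with $|v^G|_p=|\overline v^{\overline G}|_p$. If $G$ is an $\HH_p$-group, then so is $\overline G$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lift}(1), $\overline v$ is the image of a real $p$-element $v$. This element is non-central and has the same order as $\overline v$. By coprime action, $\CC_G(v)$ maps onto $\CC_{\overline G}(\overline v)$, which gives the first claim. Each $\overline x\in\XX_p(\overline G)$ is the image of some $x\in\XX_p(G)$. If $G$ is an $\HH_p$-group, then
$|\overline x^{\overline G}|_p\le|x^G|_p\le|v^G|_p=|\overline v^{\overline G}|_p$.
\end{proof}

\begin{lem}\label{lem:find}
Let $x\in G$ be a $p'$-element inverted by a $2$-element $t$. Let $Y$ be a $p$-subgroup normalized by $x$ and $t$, with $[Y,x]\ne1$. Then $Y$ contains a real element of $G$ that does not commute with $x$. If $p=2$, this element can be chosen of order at most $4$.
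\end{lem}

\begin{proof}
By \cite[Theorem B]{IN}, a group of odd order that acts on a $2$-group and fixes all its real elements of order at most $4$ acts trivially. This is the case $p=2$.

Let $p$ be odd, so that $B=\langle x,t\rangle$ is a $p'$-group. The subgroup $Y_0=[Y,x]$ is $B$-invariant, and $x$ fixes no nontrivial element of $W=Y_0/\Phi(Y_0)$. The group induced by $B$ on $W$ has a nontrivial real element, namely the image of $x$. So it contains an involution, and this involution inverts some $1\ne w\in W$. By Lemma \ref{lem:lift}(1), $w$ lifts to a real element of $Y_0B$. That element lies in $Y_0$ and does not commute with $x$.
\end{proof}

The next lemma is the main step of the reduction.

\begin{lem}\label{lem:key}
Let $x$ be a real $p'$-element of $G$. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $x$ does not centralize $\OO_p(G)$.
\item[(b)] $p$ is odd, $\OO_{p'}(G)=1$, $x\in\XX_p(G)$, and $x$ fails to normalize some component of $G$.
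\end{enumerate}
Then $|v^G|_p<|x^G|_p$ for some $v\in\VV_p(G)$.
\end{lem}

\begin{proof}
Let $D$ be a Sylow $p$-subgroup of $\CC_G(x)$. By the Frattini argument, some $2$-element $t\in\NN_G(D)$ inverts $x$. It is enough to find a real $p$-element $v\in\CC_G(D)\setminus D$, of order at most $4$ if $p=2$. Indeed, $v$ is then non-central, because $D$ contains all central $p$-elements, and
\[
|\CC_G(v)|_p\ge|D\langle v\rangle|>|D|=|\CC_G(x)|_p.
\]
For odd $p$ we may then replace $v$ by a power of order $p$.

(a) Let $Y=\OO_p(G)\cap\CC_G(D)$, which is normalized by $x$ and $t$. Thompson's $A\times B$ lemma \cite[24.2]{Asch}, applied to $\langle x\rangle\times D$, gives $[Y,x]\ne1$. Lemma \ref{lem:find} provides a suitable real $v\in Y$ not commuting with $x$, and such a $v$ lies outside $D$.

(b) By (a) we may assume that $x$ centralizes $\OO_p(G)$. Let $E$ be the product of the components of $G$, and let $Z=\ZZ(E)$. As $\OO_{p'}(G)=1$, we have $Z\le\OO_p(G)$, and $E/Z$ is a direct product of simple groups of order divisible by $p$. By the \emph{support} of an element of $E$ we mean the set of these simple factors to which it projects nontrivially.

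Choose a $D$-orbit $\Omega$ of factors that contains a factor moved by $x$. The centralizer of a transitive $p$-group of permutations is a $p$-group, so $\Omega^x\ne\Omega$. Since $x$ has odd order, the orbits $\Omega$, $\Omega^x$ and $\Omega^{x^2}$ are distinct. The $p$-group $D$ fixes a nontrivial $p$-element $yZ$ in the product of the factors in $\Omega$, and $y$ has support $\Omega$. If $d\in D$, then $y^d=yz$ with $z\in Z$, and $(y^x)^d=y^xz$ because $x$ centralizes $d$ and $z$. Hence
\[
w=y^{-1}y^x\in H:=\CC_E(D).
\]
As $y$ and $y^x$ commute, $w$ is a $p$-element. Its support is $\Omega\cup\Omega^x$.

Let $Y$ be a Sylow $p$-subgroup of $H$ containing $w$. The group $B=H\langle x,t\rangle$ normalizes $H$, so $B=H\NN_B(Y)$. By Lemma \ref{lem:lift}(1), the coset $Hx$ contains a real $p'$-element $x'$ of $\NN_B(Y)$. This element centralizes $D$ and permutes the simple factors as $x$ does. In particular it moves the support of $w$, so $[Y,x']\ne1$. By Lemma \ref{lem:find}, there is a real $v\in Y$ that does not commute with $x'$. Then $v\in\CC_G(D)\setminus D$, as required.
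\end{proof}

\section{Proofs of Theorems C and D}\label{sec3}

Call a non-abelian simple group $S$ \emph{$p$-admissible} if it has no real element of order $p$, or if $(p,S)$ is exceptional. No simple group is $2$-admissible. The following result is proved in Section \ref{sec5}.

\begin{thm}\label{th:qs}
Let $L$ be a quasi-simple group whose center is a $p$-group, and suppose that $S=L/\ZZ(L)$ is not $p$-admissible. Let $\Inn(L)\le A\le\Aut(L)$. Then there are $v\in\VV_p(L)$ and $x\in\XX_p(L)$ with $|v^A|_p<|x^A|_p$.
\end{thm}

\begin{thm}\label{th:red}
Let $G$ be an $\HH_p$-group with $\OO_{p'}(G)=1$.
\begin{enumerate}
\item If $L$ is a component of $G$, then $L/\ZZ(L)$ is $p$-admissible.
\item If $G$ has no component, then $\XX_p(G)$ is empty.
\item Let $p$ be odd, and let $S$ be a non-abelian composition factor of $G$. Then $S$ is $p$-admissible. If $\XX_p(S)$ is nonempty, then $S\cong L/\ZZ(L)$ for some component $L$ of $G$.
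\end{enumerate}
\end{thm}

\begin{proof}
(1) The center of $L$ is a $p$-group. Let $A$ be the group of automorphisms of $L$ induced by $\NN_G(L)$. If $y\in L\setminus\ZZ(L)$, then $\CC_G(y)\le\NN_G(L)$, and so $|y^G|=|G:\NN_G(L)|\,|y^A|$. The claim now follows from Theorem \ref{th:qs}.

(2) Let $X$ be the normal subgroup generated by $\XX_p(G)$. It centralizes $\OO_p(G)$ by Lemma \ref{lem:key}(a). If there are no components, then $\Fit^*(G)=\OO_p(G)$. Thus $X\le\OO_p(G)$, and $\XX_p(G)$ is empty.

(3) By Lemma \ref{lem:key}, $X$ centralizes $\OO_p(G)$ and normalizes each component. Let $X_0$ consist of the elements of $X$ that induce inner automorphisms on all components. Then $X_0\le\Fit^*(G)\CC_G(\Fit^*(G))=\Fit^*(G)$. Also $X/X_0$ is solvable, because outer automorphism groups of quasi-simple groups are solvable. So every non-abelian composition factor of $X$ comes from a component, and is $p$-admissible by (1).

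Now let $S=U/W$, where $X\le W\unlhd U\le G$. An element of $\XX_p(S)$ would lift to an element of $\XX_p(G)$ outside $X$, by Lemma \ref{lem:lift}(1). Hence $\XX_p(S)$ is empty, and Theorem \ref{th:qs} with $L=S$ shows that $S$ is $p$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $G$ be an $\HH_p$-group. By Lemma \ref{lem:quot}, Theorem \ref{th:red} applies to $\overline G=G/\OO_{p'}(G)$.

If $p=2$, then $\overline G$ has no component, so $\XX_2(\overline G)$ is empty. By Lemma \ref{lem:lift}(2), $\overline G$ has a normal Sylow $2$-subgroup. Thus $G$ has $2$-length at most one, and it is solvable by the Feit--Thompson theorem.

If $p$ is odd, then all non-abelian composition factors of $G$ are $p$-admissible, since simple $p'$-groups are. Conversely, a $p$-admissible group $S$ is itself an $\HH_p$-group. This is vacuous if $S$ has no real element of order $p$. It is also vacuous in case (E3), where $\XX_3(S)$ is empty. In cases (E1) and (E2), the elements of $\XX_p(S)$ have centralizers of order $(q-1)/2$ and $180$, respectively, so their class sizes are prime to $p$.
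\end{proof}

\begin{proof}[Proof of Theorem D]
The group $G$ is an $\HH_p$-group for every $p$, so it is solvable by Theorem C. Let $x$ be a real $r$-element, where $r$ is an odd prime. Lemma \ref{lem:quot} and Theorem \ref{th:red}(2) give $x\in\OO_{p'}(G)$ for every prime $p\ne r$. The intersection of these subgroups is $\OO_r(G)$, so $x\in F:=\OO_{2'}(\Fit(G))$.

By Lemma \ref{lem:lift}, $G/F$ has a normal Sylow $2$-subgroup $K/F$. As $\OO^{2'}(G)\le K$, the nilpotent group $F\cap\OO^{2'}(G)$ is a normal $2$-complement of $\OO^{2'}(G)$.

By Lemma \ref{lem:key}(a), a real $2$-element of $G$ centralizes $\OO_p(G)$ for all odd $p$. It therefore lies in $\CC_K(F)=\ZZ(F)\times\OO_2(K)\le\Fit(G)$. Finally, every real element is a product of real elements of prime power order, and so lies in $\Fit(G)$.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec4}

To remove the exceptional pairs we need the following result.

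\begin{thm}[{\cite[Theorem A]{GNT}}]\label{th:GNT}
Let $p$ be an odd prime that divides no real class size of $G$. If $p=3$, assume also that $\PSL_2(7)$ is not a composition factor of $G$. Then $G$ is $p$-solvable.
\end{thm}

\begin{proof}[Proof of Theorem B]
Since $G$ is an $\HH_p$-group, Theorem C shows that $p$ is odd and $(p,S)$ is exceptional. Suppose that $(p,S)$ is not one of the three pairs in the statement. Then we are in case (E1) with $q>7$, or in case (E2).

We first note that $\XX_p(S)$ is nonempty. For $p\ge5$, the elements of order $3$ are real. For $p=3$, the number $(q-1)/2\equiv7\pmod 8$ is not a power of $3$, and the elements whose order divides it are real.

By Theorem \ref{th:red}(3), the group $\overline G=G/\OO_{p'}(G)$ has a component $L$ with $L/\ZZ(L)\cong S$. The Schur multiplier of $S$ has order at most $2$, so $L\cong S$. Let $\overline K$ be the product of the components of $\overline G$ isomorphic to $S$. It is normal, so it contains an element $\overline v$ of order $p$ that is central in a Sylow $p$-subgroup of $\overline G$. All elements of order $p$ in $S$ are real, and $\overline K$ is a direct power of $S$, so $\overline v$ is real.

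By Lemma \ref{lem:quot}, some non-central real class size of $G$ is prime to $p$. By hypothesis, all of them are. The same then holds in the preimage $K\unlhd G$ of $\overline K$. Each composition factor of $K$ is a $p'$-group or is isomorphic to $S$. So $K$ is $p$-solvable by Theorem \ref{th:GNT}, a contradiction.
\end{proof}

For a simple group $S$ of Lie type over the field of $q$ elements, we write $\ell$ for the characteristic. We also write $S=\Lh/\ZZ(\Lh)$, where $\Lh=\GG^F$ for a simply connected simple algebraic group $\GG$ and a Steinberg endomorphism $F$. The Tits group is treated with the sporadic groups, and a sign $\epsilon=\pm1$ distinguishes untwisted from twisted groups. By \cite[Proposition 3.1]{TZ},
\begin{equation}\label{eq:TZ}
\parbox{0.8\textwidth}{all semisimple elements of $\Lh$ are real, unless $\GG$ has type $A_n$ with $n\ge2$, $D_n$ with $n$ odd, or $E_6$.}
\end{equation}
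The next lemma can also be read off from \cite{DMN}.

\begin{lem}\label{lem:fermat}
Let $p>3$ be a Fermat prime. Every non-abelian simple group $S$ of order divisible by $p$ has a real element of order $p$.
\end{lem}

\begin{proof}
As $p\equiv1\pmod4$, a $p$-cycle is inverted by an even permutation. If $S$ is sporadic, then $p$ is $5$ or $17$, and we use \cite{Atlas}. If $S$ has Lie type and $p=\ell$, then $S$ contains $\SL_2(p)$ or $\PSL_2(p)$, where the elements of order $p$ are real.

Let $p\ne\ell$. By \eqref{eq:TZ} we may assume that $\Lh$ is $\SL^\epsilon_n(q)$, $\Spin^\epsilon_{2n}(q)$ with $n$ odd, or $E_6^\epsilon(q)$. Then $\Lh$ contains $H=\Sp_{2\lfloor n/2\rfloor}(q)$, $\Spin_{2n-1}(q)$ or $F_4(q)$, respectively. The index $|\Lh:H|$ is a power of $q$ times a product of factors $q^i-\epsilon$ with $i$ odd. The order of $q$ modulo $p$ is a power of $2$, so if $p$ divides such a factor, then $p\mid q^2-1$. Thus $p$ divides $|H|$ in any case. An element of order $p$ in $H$ is real by \eqref{eq:TZ}. It is therefore non-central, and its image in $S$ is as required.
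\end{proof}

\begin{proof}[Proof of Theorem A]
That (2) implies (1) follows from Theorem C(1) when $p=2$, and from Theorem B and Lemma \ref{lem:fermat} otherwise.

For $p=3$, the group $\PSL_2(27)$ violates (1), as noted in \cite{TV18}: its nontrivial real elements have centralizers of order $13$, $14$ or $28$.

Finally, suppose that $p-1$ has an odd prime divisor $r$. By Dirichlet's theorem there is a prime $q$ of order $r$ modulo $p$. The group $G=\SL_r(q)$ is not $p$-solvable. An element of order $p$ in $G$ is irreducible, so its centralizer is a subgroup of $\mathbb{F}_{q^r}^\times$ of odd order $(q^r-1)/(q-1)$. Suppose that an element $\lambda$ of this subgroup is real in $G$. Comparing eigenvalues gives $\lambda^{-1}=\lambda^{q^i}$ for some $i$. Iterating $r$ times gives $\lambda^{-1}=\lambda$, so $\lambda=1$. Hence every non-central real class size of $G$ has $p$-part $|G|_p$, and (1) fails.
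\end{proof}

\section{Quasi-simple groups}\label{sec5}

In this section we prove Theorem \ref{th:qs}, and we keep its notation. We use \cite{GLS} for Schur multipliers and automorphisms, \cite{Atlas} for individual groups, and \cite{MT} for tori and centralizers of semisimple elements. We write $r_d$ for a prime modulo which $q$ has order $d$. By Zsigmondy's theorem, $r_d$ exists for $d\ge3$ unless $(q,d)=(2,6)$.

An element of $\XX_p(S)$ lifts to an element of $\XX_p(L)$, and the two have the same class size because $\ZZ(L)$ is a $p$-group. So it suffices to find
\begin{equation}\label{eq:goal}
v\in\VV_p(L)\ \text{ and }\ x\in\XX_p(S)\quad\text{with}\quad|v^A|_p<|x^S|_p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:qs} for $p=2$]
Suppose first that $\ZZ(L)$ is cyclic. By \cite[Proposition 3.1]{TV13}, there is $x\in\XX_2(S)$ with $4\mid|x^S|$. Let $P$ be a Sylow $2$-subgroup of $L\rtimes A$. Then $Q=P\cap L$ is a Sylow $2$-subgroup of $L$, so it is not cyclic. If $Q$ contains a four-group $U$ normal in $P$, take $v\in U\setminus\ZZ(L)$. Otherwise $Q$ is dihedral, semidihedral or generalized quaternion, of order at least $8$, by \cite[Lemma 1.4]{Ber}. In that case a normal subgroup of $P$ of order $4$ contained in $Q$ is cyclic, and a generator $v$ of it is inverted in $Q$ because $|\ZZ(Q)|=2$. In both cases $v\in\VV_2(L)$ and $|v^A|_2\le|P:\CC_P(v)|\le2$.

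Now let $\ZZ(L)$ be non-cyclic. Then it has rank $2$. Either $S$ is one of
\[
\PSL_3(4),\quad{}^2B_2(8),\quad\PSU_6(2),\quad\Omega_8^+(2),\quad{}^2E_6(2),
\]
or $L=\Spin^+_{4k}(q)$ with $q$ odd and $k\ge2$.

The five listed groups have real elements $x$ of orders $5,5,7,7,13$, respectively, with $\CC_S(x)=\langle x\rangle$. In each of them $|\Out(S)|_2\le4$, and every involution has centralizer of order divisible by $64$. By \cite{Griess}, the only quasi-simple groups whose center is a $2$-group containing all the involutions are $\SL_2(q)$ with $q$ odd and $2{\cdot}\mathrm{A}_7$. So $L$ has a non-central involution $v$. If $\overline v$ is its image in $S$, then $|v^L|_2\le4|\overline v^S|_2$ by \cite[Lemma 5.1]{TV18}. Hence
\[
|v^A|_2\le4\cdot4\cdot|S|_2/64<|S|_2=|x^S|_2.
\]

In $L=\Spin^+_{4k}(q)$, let $v$ be the involution of a long root subgroup $\SL_2(q)$. It is non-central, and its class is invariant under $\Aut(L)$. Its centralizer contains two commuting long root subgroups $\SL_2(q)$, so $|\CC_L(v)|_2\ge(q^2-1)_2^2/2>(q+1)_2^2$. An element of order $r_{4k-2}$ is real by \eqref{eq:TZ}. Its centralizer has order $(q^{2k-1}+1)(q+1)$, with $2$-part $(q+1)_2^2$. This gives \eqref{eq:goal}.
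\end{proof}

From now on $p$ is odd. A real element of order $p$ in $S$ lifts to a real $p$-element of $L$. The $p$th power of the lift is real and central, hence trivial. Thus $\VV_p(L)$ is nonempty. In the same way, for Lie type with $p\ne\ell$, the set $\VV_p(\Lh)$ is nonempty and maps onto $\VV_p(L)$. Here $L$ is a quotient of $\Lh$, because the exceptional parts of Schur multipliers are $\ell$-groups.

Call $v\in\VV_p(L)$ \emph{stable} if $|v^A|_p=|v^L|_p$. This holds whenever the class $v^L$ is fixed by all $p$-elements of $\Out(L)$. Since $v\notin\ZZ(L)$, we have $|v^L|_p<|S|_p$. Therefore
\begin{equation}\label{eq:easy}
\parbox{0.8\textwidth}{\eqref{eq:goal} holds if there is a stable $v$ and some $x\in\XX_p(S)$ has a centralizer of order prime to $p$.}
\end{equation}

\begin{lem}\label{lem:stable}
Let $S$ be of Lie type and not alternating. Then a stable element exists. If $p\ne\ell$, then \eqref{eq:goal} holds provided that
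\begin{equation}\label{eq:hat}
|\CC_{\Lh}(x)|_p<|\CC_{\Lh}(w)|_p\quad\text{for some $x\in\XX_p(\Lh)$ and $w\in\VV_p(\Lh)$.}
\end{equation}
\end{lem}

\begin{proof}
Let $p=\ell$. If $\ZZ(L)\ne1$, then $p=3$ and $S$ is $G_2(3)$, $\Omega_7(3)$ or $\PSU_4(3)$. Here $\Out(S)$ is a $2$-group, so every $v$ is stable. Now let $L=S$. Unless $S=\PSp_{2m}(q)$ with $m\ge1$, the long root elements form a single class. (In ${}^2G_2(q)$ take the nontrivial central elements of the Sylow $3$-subgroups.) This class is real, and it is fixed by a subgroup of index at most $2$ in $\Out(S)$. In $\PSp_{2m}(q)$, the $p$-elements of $\Out(S)$ are field automorphisms, and they fix the root elements $x_\beta(1)$. For $m\ge2$ such an element is real when $\beta$ is short. For $m=1$ it is real because $S$ has a real element of order $p$.

Let $p\ne\ell$. The image $\overline x\in S$ of an element $x\in\XX_p(\Lh)$ lies in $\XX_p(S)$, and $|\overline x^S|_p=|x^{\Lh}|_p$. Suppose first that $p=3$ and $\GG$ has type $D_4$. Then $L=S$. Choose $v\in S$ of order $3$ central in a Sylow $3$-subgroup of $A$. It is real by \eqref{eq:TZ}, and $|v^A|_3=1$. Both claims follow in this case.

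In the remaining cases it is enough to show that the image in $L$ of each $w\in\VV_p(\Lh)$ is stable. The $p$-elements of $\Out(S)$ lie in the subgroup generated by the diagonal automorphisms and one field automorphism of $p$-power order. The latter is induced by a Steinberg endomorphism $F_0$ with $F_0^{p^k}=F$ for some $k\ge0$. For some $\delta\le3$ prime to $p$, the map $F_0^\delta$ acts on a maximal torus of $\GG$ as a power map. So $F_0^{\delta(p-1)}$ fixes every $\GG$-class of elements of order $p$. The class $w^\GG$ is also fixed by $F_0^{p^k}$, and hence by $F_0$. Diagonal automorphisms fix it as well. Since $\CC_\GG(w)$ is connected, $w^\GG\cap\Lh=w^{\Lh}$, and the result follows.
\end{proof}

\begin{table}[ht]
\caption{Two real classes of sporadic groups, with centralizer orders}\label{tab1}
\small
\begin{tabular}{lll|lll|lll}
\hline
$\mathrm{M}_{11}$&3A:\,18&5A:\,5&HS&5C:\,25&7A:\,7&$\mathrm{Fi}_{22}$&7A:\,42&13A:\,13\\
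$\mathrm{M}_{12}$&3A:\,54&5A:\,10&McL&3B:\,972&5B:\,25&$\mathrm{Fi}_{23}$&13A:\,78&17A:\,17\\
$\mathrm{M}_{22}$&3A:\,36&5A:\,5&Suz&11A:\,11&13A:\,13&$\mathrm{Fi}_{24}'$&17A:\,17&29A:\,29\\
$\mathrm{M}_{23}$&3A:\,180&5A:\,15&$\mathrm{Co}_1$&11A:\,66&13A:\,156&B&17A:\,68&19A:\,38\\
$\mathrm{M}_{24}$&5A:\,60&11A:\,11&$\mathrm{Co}_2$&7A:\,56&11A:\,11&M&29A:\,87&41A:\,41\\
$\mathrm{J}_1$&7A:\,7&11A:\,11&$\mathrm{Co}_3$&5B:\,300&7A:\,42&Ly&37A:\,37&67A:\,67\\
$\mathrm{J}_2$&3B:\,36&7A:\,7&He&5A:\,300&17A:\,17&Ru&13A:\,52&29A:\,29\\
$\mathrm{J}_3$&5A:\,30&17A:\,17&HN&7A:\,420&11A:\,22&O'N&11A:\,11&19A:\,19\\
$\mathrm{J}_4$&23A:\,23&29A:\,29&Th&13A:\,39&19A:\,19&${}^2F_4(2)'$&5A:\,50&13A:\,13\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Two real elements of exceptional groups, with centralizer orders in $S$. Here $\Phi_d$ is the $d$th cyclotomic polynomial evaluated at $q$.}\label{tab2}
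\small
\begin{tabular}{l|l|l}
\hline
${}^2B_2(q)$, $q\ge8$&$q-1$&$q+\sqrt{2q}+1$\\
${}^2G_2(q)$, $q\ge27$&$q-\sqrt{3q}+1$&$q+\sqrt{3q}+1$\\
${}^2F_4(q)$, $q\ge8$&$q^2+q+1-\sqrt{2q}\,(q+1)$&$q^2+q+1+\sqrt{2q}\,(q+1)$\\
$G_2(q)$, $q\ge3$&$r_3$: $\Phi_3$&$r_6$: $\Phi_6$\\
${}^3D_4(q)$&$r_{12}$: $\Phi_{12}$&$r_3$: prime to $\Phi_{12}$\\
$F_4(q)$&$r_{12}$: $\Phi_{12}$&$r_8$: $\Phi_8$\\
$E_6^\epsilon(q)$&$r_{12}$: $\Phi_{12}(q^2+\epsilon q+1)/(3,q-\epsilon)$&$r_8$: $\Phi_8(q^2-1)/(3,q-\epsilon)$\\
$E_7(q)$&$r_7$: $(q^7-1)/(2,q-1)$&$r_{14}$: $(q^7+1)/(2,q-1)$\\
$E_8(q)$&$r_{24}$: $\Phi_{24}$&$r_{30}$: $\Phi_{30}$\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{th:qs} for odd $p$]
We go through the simple groups. In Cases 1 and 2, $\Out(S)$ is a $2$-group, so every $v\in\VV_p(L)$ is stable.

\medskip
\textbf{Case 1.} $S=\mathrm{A}_n$. If $p=3$ and $n\le7$, apply \eqref{eq:easy} to a $5$-cycle. Otherwise $L=S$. Let $v$ be a product of $\lfloor n/p\rfloor$ disjoint $p$-cycles, so that $p\nmid|v^S|$. If there are at least two cycles, then $v$ commutes with an odd permutation and is real. If there is only one, then $v$ is real by the hypothesis on $S$.

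Put $r=3$ if $p\ge5$, and $r=5$ if $p=3$. Let $x$ be a product of $j=\lfloor n/r\rfloor$ disjoint $r$-cycles. Then $x$ is real in $S$, and $|\CC_S(x)|_p=(j!\,(n-rj)!)_p$. For $p\ge5$ this equals $(j!)_p$, and there is a multiple of $p$ in the interval $(n/2,n]$. For $p=3$ it is at most $((n-4)!)_3$. In both cases $p$ divides $|x^S|$.

\medskip
\textbf{Case 2.} $S$ is sporadic. By \eqref{eq:easy}, we may assume that $p$ divides both centralizer orders in Table \ref{tab1}. Since $(5,\mathrm{M}_{23})$ is excluded, $p=3$ and $S$ is $\mathrm{M}_{23}$, $\mathrm{Co}_1$ or $\mathrm{Co}_3$. Then $L=S$, and $9$ divides $|\CC_S(v)|$ for every $v\in\VV_3(S)$. An element $x$ of the second listed class has $|\CC_S(x)|_3=3$.

\medskip
\textbf{Case 3.} $S$ is one of the exceptional groups of Lie type in Table \ref{tab2}. In the first three rows, the entries are the orders of Hall subgroups that are the centralizers of their nontrivial elements, and we take an element of prime order in each. In the other rows we take elements of the indicated orders $r_d$. Their centralizers are maximal tori, except possibly for $r_3$ in ${}^3D_4(q)$. That entry holds because an element of prime order dividing $\Phi_{12}$ has centralizer of order $\Phi_{12}$.

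All these elements are real by \eqref{eq:TZ}; in $E_6^\epsilon(q)$ we choose them inside $F_4(q)$. The two centralizer orders in each row have no common odd prime divisor, so \eqref{eq:easy} applies.

\medskip
\textbf{Case 4.} $S=\PSL_2(q)$ with $q\ge7$ and $q\ne9$. An element of odd prime order dividing $q+\eta$, where $\eta=\pm1$, is real, and its centralizer has order dividing $q+\eta$. If $p=\ell$, then $q\equiv1\pmod4$, since $S$ has a real element of order $p$. So $q+1$ has an odd prime divisor, and \eqref{eq:easy} applies.

If $p\mid q-\eta$, then \eqref{eq:easy} applies unless $q+\eta$ is a power of $2$. In that event $\eta=-1$, because (E1) is excluded. Then $q\equiv1\pmod 4$, and an element of order $\ell$ is real with centralizer of order $q$.

\medskip
\textbf{Case 5.} $\Lh=\SL_3^\epsilon(q)$ with $q\ge3$. The elements of odd prime order dividing $q\mp\epsilon$ in a subgroup $\SL_2(q)$ are real. Their centralizers in $\Lh$ have order $(q-\epsilon)^2$ and $q^2-1$, respectively. If $p=\ell$, then $q>3$ because (E3) is excluded. So $q^2-1$ has an odd prime divisor, and \eqref{eq:easy} applies.

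Let $p\ne\ell$. For odd $q$, let $x$ be a transvection. It is real, with centralizer of order $q^3(q-\epsilon)$. For even $q$, let $x\in\SL_2(q)$ have prime order dividing $q+\epsilon$ if $p\mid q-\epsilon$, and dividing $q-\epsilon$ otherwise. In all cases $|\CC_{\Lh}(x)|_p=(q-\epsilon)_p$. If this is $1$, any $w\in\VV_p(\Lh)$ satisfies \eqref{eq:hat}. If not, take $w$ of order $p$ in $\SL_2(q)$.

\medskip
\textbf{Case 6.} The remaining classical groups. We define $m$ and a subgroup $H\le\Lh$ by the following list, whose last column is explained below.
\[
\begin{array}{l|l|l}
\Lh&H&|T|\\ \hline
\SL^\epsilon_{2m}(q),\ m\ge2&\Sp_{2m}(q)&(q^{2m}-1)/(q-\epsilon)\\
\SL^\epsilon_{2m+1}(q),\ m\ge2&\Sp_{2m}(q)&q^{2m}-1\\
\Sp_{2m}(q),\ m\ge2&\Lh&q^m+1\\
\Spin_{2m+1}(q),\ m\ge3,\ q\text{ odd}&\Lh&q^m+1\\
\Spin^\epsilon_{2m+2}(q),\ m\ge3&\Spin_{2m+1}(q)&(q^m+1)(q+\epsilon)
\end{array}
\]
In every row $|H|=q^{m^2}\prod_{i=1}^m(q^{2i}-1)$, and the semisimple elements of $H$ are real by \eqref{eq:TZ}. Let $V$ be the natural module of $\Lh$. Put $u=-q$ for the unitary groups, and $u=q$ otherwise.

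Suppose first that $(u,m)=(2,3)$ and $p=3$. An element $x\in H$ of order $7$ has a centralizer in $\Lh$ of order $7$, $21$ or $49$. Since $|H|_3=81$, an element $w$ of order $3$ central in a Sylow $3$-subgroup of $H$ satisfies \eqref{eq:hat}. We exclude this situation from now on.

Unless $(u,m)=(2,3)$, there is a prime modulo which $u$ has order $2m$. Namely, take $r_m$ if $u<0$ and $m$ is odd, and $r_{2m}$ otherwise. Let $x\in H$ have this prime order, or order $9$ if $(u,m)=(2,3)$. Then $x$ has $2m$ distinct eigenvalues other than $1$ on $V$, and $T=\CC_{\Lh}(x)$ is a maximal torus of the order listed above. If $p=\ell$, we apply \eqref{eq:easy}. So let $p\ne\ell$, and let $e$ be the order of $u$ modulo $p$.

(a) Assume that $e\ne2m$, so that $x\in\XX_p(\Lh)$. If $p\nmid|T|$, then \eqref{eq:hat} is clear. So we may assume that $p$ divides $|T|$, and then $e$ is a proper divisor of $2m$.

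Suppose that $e=m$ is odd. Then $\Lh$ is linear or unitary, since otherwise $p\nmid|T|$. An element $w\in H$ of order $p$ has $2m$ distinct eigenvalues other than $1$, and they form two orbits under $\lambda\mapsto\lambda^u$. Hence
\[
|\CC_{\Lh}(w)|_p=|u^m-1|_p^2>|u^m-1|_p=|T|_p,
\]
where $|n|_p$ denotes the $p$-part of the absolute value of $n$.

Otherwise $p\mid q^{2i}-1$ for some $i$ with $1\le i\le m-1$, and we may take $i\ge2$ if $m\ge3$. Now $|T|$ divides $q^{2m}-1$ in the first four rows, and divides $(q^2-1)(q^{2m}-1)$ in the last. Therefore $|H|_p>|T|_p$. An element $w$ of order $p$ central in a Sylow $p$-subgroup of $H$ satisfies \eqref{eq:hat}.

(b) Assume that $e=2m$, so that $p\ge5$. Let $w\in\Lh$ be any element of order $p$. Then $[V,w]$ has dimension $2m$, and its codimension is at most $1$, or at most $2$ in the orthogonal cases. The centralizer of $w$ is a torus. Each of its elements acts on $[V,w]$ either trivially or without nonzero fixed vectors.

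If $\ell=3$, let $y$ be a real element of order $3$ in a subgroup $\GL_2(q)\le\Sp_4(q)\le H$. Being unipotent, $y$ does not commute with $w$. If $\ell\ne3$, let $y$ be an element of order $3$ in a long root subgroup $\SL_2(q)$ of $\Lh$. Then $y$ is real, and $\dim[V,y]$ is $2$, or $4$ in the orthogonal cases. This is less than $2m$ and greater than the codimension of $[V,w]$, so again $y$ does not commute with $w$. Thus $\CC_{\Lh}(y)$ is a $p'$-group, and \eqref{eq:hat} holds with $y$ in place of $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem{Ber} Y. Berkovich, \emph{Groups of prime power order}, Vol.~1, de Gruyter, 2008.

\bibitem{CDJ} C. Casolo, S. Dolfi and E. Jabara, Finite groups whose noncentral class sizes have the same $p$-part for some prime $p$, \emph{Israel J. Math.} \textbf{192} (2012), 197--219.

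\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DMN} S. Dolfi, G. Malle and G. Navarro, The finite groups with no real $p$-elements, \emph{Israel J. Math.} \textbf{192} (2012), 831--840.

\bibitem{DNT} S. Dolfi, G. Navarro and P. H. Tiep, Primes dividing the degrees of the real characters, \emph{Math. Z.} \textbf{259} (2008), 755--774.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{Griess} R. L. Griess, Jr., Finite groups whose involutions lie in the center, \emph{Quart. J. Math. Oxford} (2) \textbf{29} (1978), 241--247.

\bibitem{GNT} R. M. Guralnick, G. Navarro and P. H. Tiep, Real class sizes and real character degrees, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{150} (2011), 47--71.

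\bibitem{IN} I. M. Isaacs and G. Navarro, Normal $p$-complements and fixed elements, \emph{Arch. Math.} \textbf{95} (2010), 207--211.

\bibitem{Ito} N. It\^o, On finite groups with given conjugate types I, \emph{Nagoya Math. J.} \textbf{6} (1953), 17--28.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.

\bibitem{TZ} P. H. Tiep and A. E. Zalesski, Real conjugacy classes in algebraic groups and finite groups of Lie type, \emph{J. Group Theory} \textbf{8} (2005), 291--315.

\bibitem{TV13} H. P. Tong-Viet, Groups with some arithmetic conditions on real class sizes, \emph{Acta Math. Hungar.} \textbf{140} (2013), 105--116; arXiv:1306.6369.

\bibitem{TV18} H. P. Tong-Viet, $2$-parts of real class sizes, \emph{Algebra Number Theory} \textbf{12} (2018), 2499--2514; arXiv:1804.10513.

\end{thebibliography}

\end{document}
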